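\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\poi}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Stable Poisson Graphs on the Line\\ Percolate with Exponential Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the points of a Poisson process on $\R$ i.i.d.\ degrees, and join
them by the stable multi-matching. The only degree distributions
previously proved to yield an infinite component have infinite mean. We
show that exponential tails suffice: there is an infinite component
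when the degrees are geometric with a large enough mean, whether they
live on all positive integers, on the odd ones or on the even ones. We
also prove percolation for every distribution whose tail is bounded
below by a power. It follows that percolation is possible with expected
degree arbitrarily close to $1$, and that there is no critical expected
degree, as conjectured by Bj\"orklund, Falgas-Ravry and Holmgren.
\end{abstract}

\section{Introduction}\label{intro}

Consider a Poisson process $\poi$ of intensity $1$ on $\R$, whose points
we call vertices. Each vertex $x$ independently receives a number $D_x$
of stubs, with a law $\mu$ on the positive integers. We write
$$F(k)=\mu(\{k+1,k+2,\ldots\}),\qquad k\geq 0,$$
for the tail of $\mu$, and $\PP^*$ for the Palm law, under which there
is a vertex at the origin.

The \df{stable multi-matching} is the simple graph with degrees $D_x$ in
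which no two non-adjacent vertices $x,y$ both have an edge longer than
$|x-y|$. It extends the stable marriage of Gale and Shapley \cite{GS},
and the stable matching of Poisson points \cite{HPPS}, to general
degrees. It was introduced by Deijfen, H\"aggstr\"om and Holroyd, who
proved that it exists and is a.s.\ unique \cite[Proposition 2.2]{DHH}.
We say that $\mu$ \df{percolates} if this graph a.s.\ has an infinite
component. There is never more than one \cite[Proposition 1.1]{DHP}.

In dimension two and higher, sufficiently large degrees guarantee
percolation \cite{DHH}. On the line no local condition of this kind is
available, because every break in the graph has to be repaired by longer
edges, and little has been proved. There is no percolation if
$\mu(\{1,2\})=1$ and $\mu(\{1\})>0$ \cite[Theorem 1.2(b)]{DHH}. Deijfen,
Holroyd and Peres \cite{DHP} reduced percolation for $\mu(\{2\})=1$ to
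an inequality for a bounded interval, which they tested by simulation.
They asked which other distributions percolate, and whether these might
be exactly the ones carried by the even integers. Bj\"orklund,
Falgas-Ravry and Holmgren \cite{BFH} showed that this is not so, by
finding an infinite path through vertices of rapidly increasing degree.
Their distributions have infinite mean, and as far as we know they are
the only ones that have been proved to percolate on the line.

\subsection{Results}\label{results}

Our main result covers distributions whose tails decay exponentially on
a large scale $n$. The hypothesis is that, for an integer $n\geq1$ and a
constant $\Lambda\geq 1$,
\begin{equation}\label{eq:tail}
\Lambda^{-1}e^{-\Lambda l/n}\;\leq\;\frac{F(k+l)}{F(k)}\;\leq\;\Lambda e^{-l/n}
\qquad\text{for all integers } k,l\geq 0.
\end{equation}

\begin{theorem}\label{th:exp}
For all $\Lambda,\alpha\geq 1$ there exist $n_0$ and $c$ such that the
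following hold whenever $\mu$ satisfies \eqref{eq:tail} with $n\geq n_0$.
\begin{enumerate}
\item[\rm(i)] The distribution $\mu$ percolates.
\item[\rm(ii)] The component $\C$ of the origin satisfies
$\PP^*(t\leq\diam\C<\infty)\leq c\,(n/t)^{\alpha}$ for all $t>0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:tail} does not see parity, and it allows most
vertices to have degree $1$.

\begin{corr}\label{cor:geom}
Let $Y$ be geometric on $\{1,2,\ldots\}$ with parameter $p$. If $p$ is
small enough, then the laws of $Y$, $2Y-1$ and $2Y$ all percolate. For
each $\varepsilon\in(0,1)$, if $p$ is small enough, then so does the
mixture of $\delta_1$ and the law of $Y$ with weights $1-\varepsilon$
and $\varepsilon$.
\end{corr}

For heavier tails we need neither regularity nor a large parameter. The
next result, which is much easier, includes all power laws.

\begin{theorem}\label{th:heavy}
If $F(k)\geq\exp(-(\log k)^b)$ for some $b<2$ and all large $k$, then
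$\mu$ percolates.
\end{theorem}

This settles the second conjecture in the concluding section of
\cite{BFH} (arXiv version).

\begin{corr}\label{cor:mean}
There are percolating distributions with mean arbitrarily close to $1$.
There is no number $d_\star$ such that all distributions with mean above
$d_\star$ percolate while none with mean below $d_\star$ does.
\end{corr}

All these results concern unbounded degrees. We do not settle the case
$\mu(\{2\})=1$.

The following heuristic explains the role of exponential tails. Create
the edges in order of length, and let $\lambda(t)$ be the density of
vertices with an unused stub when the length $t$ is reached. If each new
edge exhausts a given endpoint with probability $1/n$, one expects
$\lambda'\approx-2\lambda^2/n$, so $\lambda(t)\approx n/(2t)$. Edges of
length $t$ then have density of order $n^2/t^2$. This is the borderline
decay for long-range percolation on $\Z$, where an infinite component is
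possible for a large prefactor \cite{NS} and impossible for a small one
\cite{AN}; see also \cite{DGT}.

In our model the edges are strongly dependent, and there is no
monotonicity to exploit. The specific danger is a crowd of vertices with
unused stubs, which exhausts everything near it and leaves a hole. We
therefore control the density of such vertices from above and below at
the same time. The upper bound rests on the fact that a vertex can join
a crowd only by surviving an edge to each of its members. As in
\cite{NS,DGT} and \cite[Section 4]{DHP}, we then show that a single
defect is repaired at larger scales. Defects are counted by tracing them
back to independent errors, an idea familiar from Toom's work on noisy
automata \cite{T}.

Section~\ref{prel} describes the graph as a process and gives a
criterion for percolation. Section~\ref{heavy} proves
Theorem~\ref{th:heavy} and the corollaries, and Section~\ref{expo}
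proves Theorem~\ref{th:exp}. Section~\ref{open} lists some questions
that remain.

\section{Preliminaries}\label{prel}

Almost surely, the distances between vertices are distinct and none is
an integer, and we assume this throughout. Intervals are half-open
unless written otherwise. Stability gives the rule
\begin{equation}\label{eq:rule}
\begin{array}{l}
\text{$x$ and $y$ are adjacent if and only if each of them has}\\
\text{fewer edges shorter than $|x-y|$ than it has stubs.}
\end{array}
\end{equation}
We regard an edge of length $s$ as being created at time $s$. Let
$d_x(s)$ be the number of edges at $x$ of length at most $s$, and call
$R_x(s)=D_x-d_x(s)$ the \df{reserve} of $x$. The vertex is \df{active}
at time $s$ if $R_x(s)>0$, and $A_s$ denotes the set of such vertices.
Two facts will be used constantly.
\begin{itemize}
\item[(A)] Two vertices of $A_s$ at distance at most $s$ are adjacent.
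\item[(B)] An edge longer than $s$ joins two vertices of $A_s$. Hence,
for $u>s$, we have $x\in A_u$ whenever $R_x(s)$ exceeds the number of
other vertices of $A_s$ within distance $u$ of $x$.
\end{itemize}

Let $\G_s$ be the $\sigma$-field generated by $\poi$, the edges of
length at most $s$, and $A_s$. It increases with $s$. In the next two
lemmas we condition on $\poi$, so times may depend on $\poi$.

\begin{lemma}\label{le:reserve}
Given $\G_s$, the reserves $(R_x(s))_{x\in A_s}$ are independent, and
$$\PP(R_x(s)>l\mid\G_s)=F(d_x(s)+l)/F(d_x(s)).$$
\end{lemma}

\begin{proof}
The gaps of $\poi$ longer than $s$ divide the vertices into finite
groups, which evolve independently until time $s$. Within a group,
\eqref{eq:rule} determines the edges by induction on their length. Fix a
possible outcome for a group, consisting of a graph with degrees $d_x$
and an active set $A$. By \eqref{eq:rule}, this outcome occurs precisely
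when $D_x=d_x$ for $x\notin A$ and $D_x>d_x$ for $x\in A$. This is a
product event, and the claim follows.
\end{proof}

\begin{lemma}\label{le:sample}
Fix a time $t$, a finite set of times in $[t,\infty)$ and a finite set
of vertices. At each of these times $s$, select some of these vertices
that are active and have not been selected before, and give each a
factor $\phi_x(R_x(s))\geq 0$. Suppose that the selection and the
functions $\phi_x$ are $\G_s$-measurable, and that
$\E[\phi_x(R_x(s))\mid\G_s]\leq1$. Then the product of all the factors
has conditional expectation at most $1$ given $\G_t$.
\end{lemma}

\begin{proof}
Let $Z$ be the product of the factors given before time $s$, and $Z'$
the product of those given at time $s$. Given $\G_s$, these are
functions of the reserves of disjoint sets of vertices. By
Lemma~\ref{le:reserve}, $\E[ZZ'\mid\G_s]\leq\E[Z\mid\G_s]$. Take
expectations given $\G_t$ and use induction.
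\end{proof}

An edge $(x,y)$ \df{passes over} $z$ if $x<z<y$. A point of $\R$ that is
not a vertex is a \df{$t$-cut} if no edge of length at most $t$ passes
over it.

\begin{lemma}\label{le:cut}
\begin{enumerate}
\item[\rm(i)] Let $\C$ be a finite component, and let $z$ lie strictly
between $\min\C$ and the preceding vertex. Every edge passing over $z$
passes over all of $\C$. In particular, $z$ is a $(\diam\C)$-cut.
\item[\rm(ii)] Let $t_j\uparrow\infty$. If $[-t_{j+1},0]$ contains no
$t_j$-cut for all large $j$, then there is an infinite component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $(x,y)$ passes over $z$, then $x<\min\C$, so $x,y\notin\C$ and
$y>\min\C$. Suppose that $y<\max\C$. Then some edge $(v,w)$ of $\C$ has
$x<v<y<w$. As observed in \cite{DHP}, this forces $v$ and $y$ to be
adjacent, since both have an edge longer than $y-v$. This is a
contradiction.

(ii) Every non-vertex $z\leq0$ has an edge passing over it. Suppose that
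all components are finite. Start from the component of an edge over the
origin and apply (i) repeatedly. This gives components $\C$ of
arbitrarily large diameter with $\min\C<0<\max\C$. If
$t_j\leq\diam\C<t_{j+1}$, then the points just left of $\min\C$ are
$t_j$-cuts in $[-t_{j+1},0]$. For large $j$ this is impossible.
\end{proof}

\section{Heavy tails and the corollaries}\label{heavy}

As in \cite{BFH}, we link vertices of increasing degree. The improvement
comes from the fact that vertices of low degree can use up only a few
stubs of a given vertex at each dyadic scale. This is the clique bound
that underlies \cite[Proposition 1.5]{DHP}.

\begin{proof}[Proof of Theorem \ref{th:heavy}]
We may assume $b>1$. Put $k'=\lceil k(\log k)^3\rceil$, and call $k$
\df{good} if $F(k')\geq k^{-1/2}F(k)$. For large $k$ there is a good
integer in $[k,k^2]$. Indeed, the map $k\mapsto k'$ can be iterated
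$i=\lfloor\log k/(4\log\log k)\rfloor$ times from $k$ without leaving
$[k,k^2]$. If no good value is met, then $F(k^2)\leq k^{-i/2}$, which
contradicts $F(k^2)\geq\exp(-(2\log k)^b)$.

Let $k$ be large and good. Put $\tau_k=k/F(k)$ and
$W_k=\tau_k\exp(k^{1/4})$, and note that $\log\tau_k\leq(\log k)^2$. Let
$E_k$ be the event that, inside $[-2W_k,2W_k]$,
\begin{itemize}
\item every interval of length $2$ has at most $k$ vertices;
\item every interval of length $\tau_k$ has at most $4k$ vertices of
degree above $k$;
\item every interval of length $\tau_k/2$ has a vertex of degree above
$k'$.
\end{itemize}
We have $\tau_kF(k)=k$ and $\tau_kF(k')\geq\sqrt k$. Poisson tail bounds,
applied on grids of mesh $1$, $\tau_k$ and $\tau_k/4$, give
$\PP(E_k^c)\leq\exp(-k^{1/4})$.

Suppose that $E_k$ occurs, and let $x\in[-W_k,W_k]$ be a vertex. For
$s<\tau_k$, the neighbours of $x$ in $(x+s,x+\min(2s,\tau_k)]$ belong to
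$A_s$, so they are pairwise adjacent by (A). If one of them has degree
at most $k$, there are at most $k+1$ of them. Otherwise there are at
most $4k$. Summing over $s=1,2,4,\ldots$ and over both sides of $x$ gives
$$d_x(\tau_k)\leq k+8k\lceil\log_2\tau_k\rceil\leq k'.$$
So the set $\Pi_k$ of vertices of degree above $k'$ in $[-W_k,W_k]$ is
contained in $A_{\tau_k}$. By (A), consecutive members of $\Pi_k$ are
adjacent.

Choose good integers with $k_i^2\leq k_{i+1}\leq k_i^4$. By the
Borel--Cantelli lemma, a.s.\ $E_{k_i}$ occurs for all large $i$. For
large $i$ we also have
$\tau_{k_{i+1}}\leq\exp((4\log k_i)^2)\leq W_{k_i}$. The set
$\Pi_{k_{i+1}}$ has a member in $[0,\tau_{k_{i+1}}]$, and this vertex
also belongs to $\Pi_{k_i}$. Hence the union of the sets $\Pi_{k_i}$
over large $i$ is connected and unbounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Mix $\delta_1$ with a small multiple of a power law of finite mean, and
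apply Theorem~\ref{th:heavy}. This proves the first claim, and forces
$d_\star\leq1$. But the uniform law on $\{1,2\}$ does not percolate
\cite[Theorem 1.2(b)]{DHH}, which forces $d_\star\geq3/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
For $p\leq1/2$ we have $e^{-2p}\leq1-p\leq e^{-p}$. So \eqref{eq:tail}
holds for $Y$ with $\Lambda=4$ and $n=\lceil1/p\rceil$. It holds for
$2Y-1$ and $2Y$ with $\Lambda=4$ and $n=\lceil2/p\rceil$, and for the
mixture with $\Lambda=\max(4,1/\varepsilon)$ and $n=\lceil1/p\rceil$.
Now apply Theorem~\ref{th:exp}.
\end{proof}

\section{Percolation with exponential tails}\label{expo}

Assume \eqref{eq:tail}, and put $\rho(b)=\Lambda^{-1}e^{-\Lambda b}$. By
Lemma~\ref{le:reserve}, an active vertex satisfies
\begin{equation}\label{eq:res}
\rho(b)\leq\PP(R_x(s)>bn\mid\G_s)\leq\Lambda e^{-b}
\end{equation}
for every integer $b\geq0$, whatever its history.

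We fix the following constants, in the order given. They depend only on
$\Lambda$. Let $\beta=2\log(4\Lambda)$, and let $\kappa\geq100$ be an
integer with $\lfloor\kappa/9\rfloor\rho(1)\geq2$. Choose integers
$b_0\geq2$ and $M$ with
\begin{equation}\label{eq:M}
2\Lambda e^{-b_0}\beta(5\kappa M+1)\leq1\qquad\text{and}\qquad M\geq4b_0+5.
\end{equation}
This is possible because the first condition only requires $b_0$ to be
of order $\log M$. Put
$$b_1=25\kappa M,\qquad b_2=60\kappa M+2,\qquad m=\rho(b_1)/2 .$$
Finally, choose an integer $r\geq6$ with
\begin{equation}\label{eq:r}
(r-2)\rho(b_2)m/2\geq\beta(M+1),
\end{equation}
and set $K=\kappa^r$. Theorem~\ref{th:exp} will follow from the next
estimate, in which $t_j=K^jn$.

\begin{prop}\label{prop:cut}
For every $\alpha\geq1$ there is an $n_0=n_0(\Lambda,\alpha)$ such that,
for $n\geq n_0$ and $L\geq1$,
$$\PP\bigl([0,t_L)\text{ contains a $t_L$-cut}\bigr)\leq2K^{-\alpha L}.$$
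\end{prop}

\subsection{From one scale to the next}

Let $t$ be a positive integer, $T=Kt$, and $Q$ an interval of length
$T$. Its \df{window} $Q^+$ is obtained by extending it by $11T$ on each
side. Let $I$ be a possibly empty interval of length at most $100t$,
about whose contents we assume nothing. The vertices of
$A_t\cap(Q^+\setminus I)$ are called \df{ordinary}. We say that $(Q,I)$
is \df{ready} if
\begin{itemize}
\item[(R1)] every interval of length $t$ has at most $Mn$ ordinary
vertices;
\item[(R2)] every interval of length $9t$ in $Q^+\setminus I$ has at
least $mn$ ordinary vertices.
\end{itemize}
We say that $(Q,I)$ \df{succeeds} if
\begin{itemize}
\item[(a)] every interval of length $T$ meeting $Q$ has at most $(M-1)n$
ordinary vertices that belong to $A_T$;
\item[(b)] every interval of length $9T$ meeting $Q$ has at least $mn$
vertices of $A_T$;
\item[(c)] if $I$ meets $Q$, then
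$|A_T\cap I|\leq\max(n,\,|A_t\cap I|-n)$;
\item[(d)] $Q$ contains no $T$-cut.
\end{itemize}

\begin{lemma}\label{le:step}
There is a $\delta=\delta(\Lambda,n)$, tending to $0$ as $n\to\infty$,
with the following property. Let $Q_1,\ldots,Q_p$ have disjoint windows,
and let $I_1,\ldots,I_p$ be $\G_t$-measurable. On the event that all the
pairs $(Q_i,I_i)$ are ready, the conditional probability given $\G_t$
that none of them succeeds is at most $\delta^p$.
\end{lemma}

\begin{proof}
We list some tests for a ready pair $(Q,I)$, show that they rarely fail,
and then show deterministically that a pair that passes them succeeds.

Put $s_i=\kappa^it$ for $0\leq i\leq r$, so that $s_r=T$. A \df{segment}
is the set of all ordinary vertices in some interval. For a segment $X$,
write $X_i=X\cap A_{s_i}$. An ordinary vertex \df{visits} $(X,i)$ at the
time when it acquires its $n$th edge to $X$ of length in $(s_i,T]$. The
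visit is \df{strong} if the reserve of the visitor at that time exceeds
$b_0n$. For every $X$ and $i$ we make the following tests.
\begin{itemize}
\item[(T1)] For each $b\in\{1,b_1,b_2\}$: if $|X_i|\geq mn$, then at
least $\rho(b)|X_i|/2$ members of $X_i$ have $R_x(s_i)>bn$.
\item[(T2)] $\sum_{x\in X_i}R_x(s_i)\leq\beta n(|X_i|+n)$.
\item[(T3)] The number of strong visits to $(X,i)$ is at most $n$ plus
$2\Lambda e^{-b_0}$ times the number of visits.
\end{itemize}
If $I$ meets $Q$, let $Y_I$ consist of the $2n$ rightmost vertices of
$A_t\cap I$, or of all of them if there are fewer. We also apply (T2) to
$Y_I$, with $i=0$.

\medskip\noindent\emph{Step 1: the tests rarely fail.}
Each test selects vertices in the sense of Lemma~\ref{le:sample}. For
(T1) and (T2) we select $X_i$ at time $s_i$. For (T3) we select each
visitor at the time of its visit, if it is still active. The respective
factors, as functions of the reserve $R$, are
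$$e^{(1-1/e)\rho(b)-\mathbf 1[R>bn]},\qquad
\frac{e^{R/(2n)}}{4\Lambda},\qquad
e^{\mathbf 1[R>b_0n]-2\Lambda e^{-b_0}}.$$
The first and third have conditional mean at most $1$ by
\eqref{eq:res}. For the second, \eqref{eq:tail} gives
$\PP(R>u\mid\G_s)\leq e\Lambda e^{-u/n}$ for real $u\geq0$, so
$\E[e^{R/(2n)}\mid\G_s]\leq1+e\Lambda\leq4\Lambda$.

If a test fails, the product of its factors is at least $e^{\eta n}$,
where $\eta=\rho(b_2)m/10$. By (R1) there are at most $23KMn$ ordinary
vertices, so there are at most $Cn^2$ tests for a constant
$C=C(\Lambda)$. Choose one test for each of the $p$ pairs. These tests
select vertices from disjoint windows. By Lemma~\ref{le:sample} and
Markov's inequality, they all fail with conditional probability at most
$e^{-\eta np}$. We may therefore take $\delta=Cn^2e^{-\eta n}$, once we
show that a pair passing all its tests succeeds. Assume from now on that
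$(Q,I)$ passes them.

\medskip\noindent\emph{Step 2: no new crowds form.}
Let $0\leq i\leq r$, and let $S$ be the set of ordinary vertices of
$A_{s_i}$ in some interval of length $s_i$. We claim that
\begin{equation}\label{eq:crowd}
\begin{array}{l}
\text{if $|S|\geq4q$ for an integer $q\geq(b_0+1)n$, then}\\
\text{some $q$ members of $S$ lie in an interval of length $t$,}
\end{array}
\end{equation}
and that
\begin{equation}\label{eq:upper}
|S|\leq5Mn.
\end{equation}
Taking $q=Mn+1$ and using (R1), we see that \eqref{eq:crowd} implies
\eqref{eq:upper}. So it suffices to prove \eqref{eq:crowd} assuming
\eqref{eq:upper} for smaller indices.

Divide $4q$ members of $S$, from left to right, into groups
$S_1,S_2,S_3,S_4$ of size $q$. By symmetry we may assume that
$w:=\diam S_3\leq\diam S_2$. Then every point of $S_1$ is more than $w$
away from every point of $S_3$. If $w<t$ we are done. Otherwise
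$s_l\leq w<s_{l+1}$ for some $l<i$. Let $X$ be the segment spanned by
$S_3$. By induction, $|X_l|\leq5\kappa Mn$.

The members of $S$ are pairwise adjacent by (A). So each $y\in S_1$ has
at least $q$ edges to $X$ of length in $(s_l,s_i]$, and is still active
at time $s_i$. It therefore visits $(X,l)$, with reserve greater than
$q-n\geq b_0n$. This gives $q$ strong visits. On the other hand, each
visit uses $n$ of the stubs that $X$ has left at time $s_l$. By (T2)
there are thus at most $\beta(5\kappa M+1)n$ visits. Now (T3) and
\eqref{eq:M} give $q\leq2n$, a contradiction.

\medskip\noindent\emph{Step 3: no new holes form.}
Call an interval \df{$i$-clear} if it has length $3s_i$ and its
$s_i$-neighbourhood lies in $Q^+\setminus I$. We claim that, for
$1\leq i\leq r$,
\begin{equation}\label{eq:lower}
\text{every $i$-clear interval $J$ contains at least $mn$ vertices of $A_{s_i}$.}
\end{equation}
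Write $s=s_{i-1}$ and $u=s_i$. The vertices of $A_s$ within distance $u$
of $J$ are ordinary, and by \eqref{eq:upper} there are at most
$25\kappa Mn=b_1n$ of them.

If $|A_s\cap J|\geq n$, then by (T1) at least $\rho(b_1)n/2=mn$ vertices
of $J$ have reserve above $b_1n$ at time $s$. They belong to $A_u$ by
(B).

If $|A_s\cap J|<n$, consider the middle third $J'$ of $J$. It contains
$\lfloor\kappa/9\rfloor$ disjoint intervals of length $9s$. Each has at
least $mn$ vertices of $A_s$, by (R2) if $i=1$ and by induction
otherwise. By (T1), at least
$\lfloor\kappa/9\rfloor\rho(1)mn/2\geq mn$ vertices of $J'$ have reserve
above $n$ at time $s$. Their $u$-neighbourhoods lie in $J$, so they
belong to $A_u$ by (B). This proves \eqref{eq:lower}.

Now take an interval of length $9T$ meeting $Q$, and remove the points
within distance $T$ of $I$. Less than $3T$ is removed, and at most two
pieces remain. One of them contains an $r$-clear interval, which
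proves (b).

\medskip\noindent\emph{Step 4: old crowds are worn down.}
Let $v$ be within distance $T$ of $Q$, and let $1\leq i\leq r-2$.
Suppose that $I$ misses $[v+s_i,v+6s_i]$. Then $[v+2s_i,v+5s_i)$ is
$i$-clear. By \eqref{eq:lower} and (T1), it contains at least
$\rho(b_2)mn/2$ vertices with reserve above $b_2n$ at time $s_i$. We
call them the \df{$i$-scouts} to the right of $v$. Scouts to the left
are defined symmetrically. By \eqref{eq:upper}, at most $60\kappa Mn$
ordinary vertices of $A_{s_i}$ lie within distance $6s_{i+1}$ of a
scout. All other vertices of $A_{s_i}$ within that distance lie in $I$.
Hence, for $s_i\leq u\leq6s_{i+1}$,
\begin{equation}\label{eq:scout}
\begin{array}{l}
\text{an $i$-scout is active at time $u$ if it has at most}\\
\text{$2n$ edges to $I$ of length in $(s_i,u]$.}
\end{array}
\end{equation}

Consider a non-empty set $Y$ of one of two kinds. Either $Y$ is a
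segment of diameter less than $t$ that lies within distance $T$ of $Q$
and to the right of $I$, and we put $v=\max Y$; or $Y=Y_I$, and $v$ is
the right endpoint of $I$. In both cases $|Y|\leq Mn$. There are
$i$-scouts to the right of $v$ for every $1\leq i\leq r-2$, and they lie
in disjoint intervals. By \eqref{eq:r} their total number is at least
$\beta(M+1)n$.

Let $x\in Y\cap A_T$ and let $y$ be one of the $i$-scouts. Then
$s_i<|x-y|\leq6s_i$. Any vertex of $A_t\cap I$ within distance $|x-y|$
of $y$ belongs to $Y_I$, and there is no such vertex if $Y$ is of the
first kind. By \eqref{eq:scout}, $y$ is active at time $|x-y|$, so it is
adjacent to $x$ by (A). Thus $x$ is adjacent to all the scouts, and
$R_x(t)\geq\beta(M+1)n$. By (T2), the total reserve of $Y$ at time $t$
is at most $\beta(M+1)n^2$. Therefore
$$|Y\cap A_T|\leq n .$$
For $Y=Y_I$ this gives (c). By symmetry, the same bound holds for
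segments to the left of $I$. So a set of ordinary vertices of $A_T$ that
has diameter less than $t$ and lies within distance $T$ of $Q$ has at
most $2n$ members. Applying \eqref{eq:crowd} with $i=r$ and
$q=(b_0+1)n>2n$, we find that the count in (a) is less than
$4(b_0+1)n\leq(M-1)n$. This proves (a).

\medskip\noindent\emph{Step 5: cuts are closed.}
Suppose that $z\in Q$ is a $T$-cut. If $I$ is empty or more than $11s_2$
away from $z$, take a $1$-scout $y$ to the left of $z$ and a $2$-scout
$y'$ to its right. Neither is within distance $6s_2$ of $I$, so both are
active at time $6s_2$ by \eqref{eq:scout}. Since $|y-y'|\leq6s_2$, they
are adjacent, a contradiction.

Otherwise, all of $I$ is within distance $s_3/2$ of $z$. The vertices of
$A_{s_3}\cap I$ are pairwise adjacent by (A), so they all lie on one
side of $z$, say the right. Take a $3$-scout $y$ to the left of $z$ and
a $4$-scout $y'$ to its right. An edge from $y$ to $I$ of length in
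$(s_3,T]$ would pass over $z$. So there is none, and $y\in A_{6s_4}$ by
\eqref{eq:scout}. If $y'$ had an edge longer than $s_4$ to some
$x\in I$, then $x\in A_{s_4}$ would be adjacent to $y$ by (A), and that
edge would pass over $z$. So $y'\in A_{6s_4}$ as well. Then $y$ and $y'$
are adjacent, again a contradiction. This proves (d).
\end{proof}

\subsection{Defects}

A \df{block of level $j$} is an interval $[it_j,(i+1)t_j)$ with
$i\in\Z$. Fix $L\geq1$. Put $V_L=[0,t_L)$, and obtain $V_j$ by extending
$V_{j+1}$ by $11t_{j+1}$ on each side. Thus $V_j$ contains the windows
of all blocks of level $j+1$ in $V_{j+1}$.

For $j=0,\ldots,L$ we construct a finite, $\G_{t_j}$-measurable family
of disjoint intervals, the \df{defects of level $j$}, such that
\begin{itemize}
\item[(N1)] every interval in $V_j$ of length at most $t_j$ has at most
$Mn$ vertices of $A_{t_j}$ outside the defects;
\item[(N2)] every interval in $V_j$ of length $9t_j$ that misses the
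defects has at least $mn$ vertices of $A_{t_j}$.
\end{itemize}
We also give certain blocks $Q$ a positive \df{weight} $z_Q$. All other
blocks have $z_Q=0$.

A block $Q\subset V_0$ of level $0$ is \df{bad} if it has more than $2n$
vertices, or fewer than $mn$ vertices of $A_n$. It then has weight
$z_Q=1+\poi(Q)/n$. The defects of level $0$ are the components of the
union of the bad blocks. Properties (N1) and (N2) are immediate.

Suppose that level $j$ has been constructed, and let $Q\subset V_{j+1}$
be a block of level $j+1$. Call $Q$ \df{eligible} if $Q^+$ meets at most
one defect of level $j$, and that defect has length at most $100t_j$.
Let $I$ be this defect, or the empty set if there is none. By (N1) and
(N2), the pair $(Q,I)$ is ready, with $t=t_j$. If it does not succeed,
call $Q$ \df{noisy} and put $z_Q=1$. Call $Q$ \df{bad} if it is noisy or
not eligible. The defects of level $j+1$ are of two types.
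\begin{itemize}
\item Take the union of the windows of the bad blocks and of the
level-$j$ defects that meet these windows. Its components are the
\df{new} defects. The \df{children} of a new defect are the level-$j$
defects that it contains.
\item A level-$j$ defect that meets none of these windows is kept if it
meets $V_{j+1}$ and has more than $n$ vertices of $A_{t_{j+1}}$, and is
dropped otherwise. If kept, it is an \df{inherited} defect of level
$j+1$, whose only child is its level-$j$ copy.
\end{itemize}
An interval in $V_{j+1}$ that meets only bad blocks lies inside a
defect. If instead it meets a block that is not bad, then (N2) follows
from (b). Also (N1) follows from (a), since a dropped defect contributes
at most $n$ vertices. This completes the construction.

\begin{lemma}\label{le:moment}
For every $\theta>0$, if $n$ is large enough depending on $\Lambda$ and
$\theta$, then every finite set $S$ of blocks satisfies
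$$\E\exp\Bigl(\theta\sum_{Q\in S}z_Q\Bigr)\leq2^{|S|}.$$
\end{lemma}

\begin{proof}
Sort the blocks $[it_j,(i+1)t_j)$ by the value of $i$ modulo $23$, and
use H\"older's inequality. It then suffices to treat a single class,
with $\theta'=23\theta$ in place of $\theta$. Within a class, blocks of
the same level have disjoint windows.

Suppose that $S$ has $p$ blocks of level $j+1$. Expand the product of
the terms $1+(e^{\theta'}-1)z_Q$ over these blocks, and apply
Lemma~\ref{le:step}. Its conditional expectation given $\G_{t_j}$ is at
most $(1+e^{\theta'}\delta)^p\leq2^p$. Weights of lower levels are
$\G_{t_j}$-measurable, so we can remove the levels one at a time,
starting from the top.

For a block $Q$ of level $0$, let $B_Q$ be the event that $Q$ or one of
its two neighbours has more than $2n$ vertices, or that $Q$ has fewer
than $mn$ vertices of degree above $6n$. If $B_Q$ fails, then these
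vertices of high degree belong to $A_n$, so $Q$ is not bad. Hence
$z_Q\leq(1+\poi(Q)/n)\mathbf 1_{B_Q}$, and these upper bounds are
independent within a class. Since $F(6n)\geq\rho(6)\geq2m$, we have
$\PP(B_Q)\to0$ as $n\to\infty$, uniformly in $\mu$. Also
$\E e^{2\theta'\poi(Q)/n}$ stays bounded. By the Cauchy--Schwarz
inequality, each block of level $0$ contributes a factor of at most $2$
when $n$ is large.
\end{proof}

Make the set of all blocks into a graph $\mathbb B$ by joining each
block to its two neighbours of the same level and to the block of the
next level that contains it. The degrees in $\mathbb B$ are at most
$K+3$. The next lemma is deterministic. It says that a cut can survive
only if it is supported by a large amount of noise.

\begin{lemma}\label{le:tree}
If $V_L$ contains a $t_L$-cut, then there is a finite connected set $S$
in $\mathbb B$ that contains the block $V_L$ and satisfies
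$$|S|\geq L\qquad\text{and}\qquad\sum_{Q\in S}z_Q\geq\frac{|S|}{3000KM}.$$
\end{lemma}

\begin{proof}
By (d), for each $1\leq j\leq L$ the level-$j$ block containing the cut
is bad. So the cut lies in a new defect of each of these levels, and
each of these defects is a child of the next. Let $\mathcal T$ be the
tree formed by the last one and all its descendants. Let $S$ consist of
the blocks that meet a member of $\mathcal T$ of their own level. Since
a child is contained in its parent, $S$ is connected. It contains $V_L$,
and $|S|\geq L$.

For $J\in\mathcal T$ of level $j$, write
$$\ell(J)=\frac{\text{length of }J}{t_j},\qquad
w(J)=\frac{|A_{t_j}\cap J|}{n},$$
and let $k(J)$ be its number of children. If $J$ is new, let $z(J)$ be
the number of noisy blocks of level $j$ in $J$. If $J$ is inherited, let
$z(J)=0$. If $j=0$, let $z(J)$ be the total weight of its blocks, which
is at least $\max(1,\ell(J),w(J))$. Then
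$$Z:=\sum_{J\in\mathcal T}z(J)\leq\sum_{Q\in S}z_Q.$$

Let $J$ be new, and abbreviate $k=k(J)$ and $z=z(J)$. Each window used
to form $J$ has length $23t_j$, and either belongs to a noisy block or
meets a child. So the part of $J$ outside its children has length at
most $46(k+z)t_j$. It consists of at most $k+1$ intervals, to which (N1)
applies at level $j-1$. Summing over the children $I$ of $J$, we obtain
\begin{align}
\ell(J)&\leq K^{-1}\textstyle\sum_I\ell(I)+46(k+z),\label{eq:len}\\
w(J)&\leq\textstyle\sum_Iw(I)+48KM(k+z).\label{eq:mass}
\end{align}
If $J$ is inherited from $I$, then $\ell(J)=\ell(I)/K$, and
$w(J)\leq w(I)-1$ by (c).

Call a new defect \df{plain} if $k=1$ and $z=0$. Its child must have
$\ell(I)>100$, so \eqref{eq:len} gives $\ell(J)\leq\ell(I)/2$. Every
leaf of $\mathcal T$ has $z(J)\geq1$, so $\sum_J(k(J)-1)^+\leq Z$. A new
defect that is not plain has $k+z\leq2(k-1)^++2z$, so the sum of $k+z$
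over such defects is at most $4Z$. Adding the inequalities for $\ell$
over the whole tree gives
$$\sum_J\ell(J)\leq\tfrac12\sum_J\ell(J)+184Z+Z,
\qquad\text{so that}\qquad\sum_J\ell(J)\leq370Z.$$
New defects have $\ell\geq23$, so there are at most $17Z$ of them. The
sum of $k+z$ over all new defects is thus at most $21Z$.

Now add the inequalities for $w$ over the tree. Since $w\geq0$ at the
root, the number of inherited defects is at most $Z+21\cdot48KMZ$. There
are at most $Z$ defects of level $0$. Finally,
$$|S|\leq\sum_J(\ell(J)+2)\leq3000KMZ.\qedhere$$
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
The number of connected sets of size $s$ in $\mathbb B$ that contain a
given block is at most $(K+3)^{2s}$. Choose $\theta$ so that
$$2(K+3)^2\exp\bigl(-\theta/(3000KM)\bigr)\leq K^{-\alpha},$$
and take $n$ large enough for Lemma~\ref{le:moment}. By
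Lemma~\ref{le:tree}, Markov's inequality and a union bound, the
probability in question is at most
$\sum_{s\geq L}K^{-\alpha s}\leq2K^{-\alpha L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Let $E_j$ be the event that $[-t_{j+1},t_j)$ contains a $t_j$-cut. Apply
Proposition~\ref{prop:cut} with $2\alpha$ in place of $\alpha$. By
stationarity, $\PP(E_j)\leq2(K+1)K^{-2\alpha j}$ for $j\geq1$. Almost
surely only finitely many of the $E_j$ occur, and
Lemma~\ref{le:cut}(ii) gives (i).

If a vertex of $[0,t_j)$ lies in a component with diameter in
$[t_j,t_{j+1})$, then $E_j$ occurs, by Lemma~\ref{le:cut}(i). Hence, by
the Cauchy--Schwarz inequality,
$$t_j\,\PP^*(t_j\leq\diam\C<t_{j+1})
\leq\E\bigl[\poi([0,t_j))\mathbf 1_{E_j}\bigr]\leq2t_j\,\PP(E_j)^{1/2}.$$
Dividing by $t_j$ and summing gives (ii) for $t\geq t_1$. Smaller values
of $t$ are covered by increasing $c$.
\end{proof}

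\section{Open problems}\label{open}

\subsubsection*{Lighter tails}

The heuristic of Section~\ref{results} suggests that, when odd degrees
are present, exponential decay is the borderline for percolation. We
have proved only one side of this. Do geometric degrees fail to
percolate when $p$ is close to $1$? Do Poisson degrees, conditioned to
be positive, fail to percolate for every value of the parameter?

\subsubsection*{Intermediate tails}

Stretched exponential tails are covered by neither
Theorem~\ref{th:exp} nor Theorem~\ref{th:heavy}. We expect them to
percolate, but the lack of monotonicity prevents a direct comparison. Is
there a $c>0$ such that $\mu$ percolates whenever $F(k)\geq e^{-ck}$ for
all large $k$?

\subsubsection*{Bounded even degrees}

Our proof uses the lower bound in \eqref{eq:res} for vertices that
already have arbitrarily many edges, so it says nothing about bounded
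degrees. Percolation for $\mu(\{2\})=1$, for which \cite{DHP} gives
strong statistical evidence, must come from a different mechanism and
still awaits a proof.

\begin{thebibliography}{99}

\bibitem{AN} M. Aizenman and C. M. Newman. Discontinuity of the
percolation density in one-dimensional $1/|x-y|^2$ percolation models.
\emph{Comm. Math. Phys.} \textbf{107} (1986), 611--647.

\bibitem{BFH} J. Bj\"orklund, V. Falgas-Ravry and C. Holmgren. On
percolation in one-dimensional stable Poisson graphs. \emph{Electron.
Commun. Probab.} \textbf{20} (2015), no.\ 50. arXiv:1411.6688.

\bibitem{DHH} M. Deijfen, O. H\"aggstr\"om and A. E. Holroyd.
Percolation in invariant Poisson graphs with i.i.d.\ degrees.
\emph{Ark. Mat.} \textbf{50} (2012), 41--58.

\bibitem{DHP} M. Deijfen, A. E. Holroyd and Y. Peres. Stable Poisson
graphs in one dimension. \emph{Electron. J. Probab.} \textbf{16} (2011),
1238--1253.

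\bibitem{DGT} H. Duminil-Copin, C. Garban and V. Tassion. Long-range
models in 1D revisited. arXiv:2011.04642.

\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the
stability of marriage. \emph{Amer. Math. Monthly} \textbf{69} (1962),
9--15.

\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm.
Poisson matching. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{45} (2009), 266--287.

\bibitem{NS} C. M. Newman and L. S. Schulman. One-dimensional
$1/|j-i|^s$ percolation models: the existence of a transition for
$s\leq2$. \emph{Comm. Math. Phys.} \textbf{104} (1986), 547--571.

\bibitem{T} A. L. Toom. Stable and attractive trajectories in
multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker
(1980), 549--575.

\end{thebibliography}

\end{document}
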